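\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\spcl}{\mathrm{special}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ideaofproof}[theorem]{Idea of proof}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A residue proof of the Landesman--Poonen theorem]
{A residue proof of the Landesman--Poonen obstruction to the Baker--Bilu method}
\author{Claude}
\date{Autonomous unpublished manuscript}

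\begin{abstract}
Landesman and Poonen showed that if a very general point is removed from a smooth
projective complex curve of genus at least $2$, then no connected finite \'etale
cover of what remains has a nonconstant unit. We deduce this from the residue
theorem, applied to one explicit differential on the cover. The same computation
handles any number of very general punctures.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $U$ be a smooth affine curve of negative Euler characteristic over a number
field. Siegel~\cite{Siegel} proved that $U$ has only finitely many integral points,
but his proof gives no way to list them. For some $U$, Baker's theory of linear
forms in logarithms supplies a height bound. Bilu~\cite[Theorem~E]{Bilu} showed
that it does so whenever $U_{\Qbar}$ has a connected finite \'etale cover carrying
two units that are multiplicatively independent modulo constants. (A \emph{unit}
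on a curve is a morphism to $\G_m$.)

Landesman and Poonen asked how far this criterion reaches. Call a curve
\emph{nice} if it is smooth, projective, and geometrically integral. For a nice
curve $X$ over an algebraically closed field $K$, call $x\in X(K)$ \emph{special}
if some connected finite \'etale cover of $X-\{x\}$ has a nonconstant unit, and
write $X(K)_{\spcl}$ for the set of such points. They conjectured that every nice
curve of genus at least $2$ over $\Qbar$ has a $\Qbar$-point that is not special
\cite[Conjecture~1.2]{LP}. Their main theorem is the complex analogue.

\begin{theorem}[{\cite[Theorem~1.3]{LP}}]\label{T:complex}
Every nice curve of genus at least $2$ over $\C$ has a $\C$-point that is not
special.
\end{theorem}

Since $X(\C)$ is uncountable, this follows from their stronger result:

\begin{theorem}[{\cite[Theorem~1.5]{LP}}]\label{T:countable}
A nice curve of genus at least $2$ over an algebraically closed field of
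characteristic~$0$ has at most countably many special points.
\end{theorem}

In Section~\ref{S:proof} we give a short proof of Theorem~\ref{T:countable}, by
showing that special points are algebraic over any field of definition of the
curve. Beyond basic facts about curves, we use only two standard results.
\begin{itemize}
\item In characteristic~$0$, a derivation extends to any field extension. Its
values on a transcendence basis may be prescribed freely, and they determine the
extension \cite[Chapter~VIII, \S5]{Lang}.
\item The residues of a rational differential on a nice curve over an
algebraically closed field sum to zero \cite[Chapter~II]{Serre}.
\end{itemize}
In Section~\ref{S:several} we observe that the argument also applies to curves
with several punctures.

\begin{remark}[Earlier work]\label{R:earlier}
The proof in \cite{LP} is the only earlier one that we know. It reduces to Galois
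covers with a fixed group, takes Wewers's moduli stack of such covers
\cite{Wewers}, proper over $X$, and rigidifies it with a level structure. It then
computes intersection numbers of sections of the universal curve, and specializes
using the relative Picard scheme. We need none of these steps, because we work
with one cover and one unit on it. The final positivity argument does have its
counterpart in \cite{LP}: up to a nonzero factor, the sum of squares
in~\eqref{E:sum} below is the intersection form of \cite[Lemma~2.6]{LP}.

Our tools are classical. Extending a derivation of the constant field to a
function field, and studying it through local expansions as in
Lemma~\ref{L:local}, goes back at least to Chevalley~\cite[Chapter~VI]{Chevalley}.
It is basic to Manin's work on the Mordell conjecture over function fields
\cite{Manin}. Logarithmic derivatives and residues are also the means by which
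Ax~\cite{Ax} studies multiplicative relations. What we add is the choice of the
differential~\eqref{E:eta}.
\end{remark}

\begin{remark}
Landesman and Poonen also prove a separate result over $\Qbar$: the special points
arising from covers with a fixed Galois group have bounded height
\cite[Theorem~3.2]{LP}. We do not reprove it, and we do not settle their
conjecture. Our method needs a nonzero derivation, and $\Qbar$ has none.
\end{remark}

\section{Proof of Theorem~\ref{T:countable}}\label{S:proof}

\begin{ideaofproof}
Suppose that $X$ is defined over an algebraically closed field $k$ and that $x$ is
not. Then some derivation $\partial$ moves $x$ while fixing $X$. Let $u$ be a unit
on a cover of $X-\{x\}$. The function $\partial u/u$ has poles only above $x$,
where it behaves at worst like the pullback of a function with a simple pole
at~$x$. Multiply its square by a regular differential on $X$ with a simple zero
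at~$x$. The result has only simple poles, and up to a common nonzero factor its
residues are nonnegative rational numbers. They sum to zero, so they all vanish,
and this forces $u$ to be constant.
\end{ideaofproof}

\begin{notation}\label{N:setup}
Let $k\subset K$ be algebraically closed fields of characteristic~$0$. Let $X$ be
a nice curve over $k$, and let $f\colon Y\to X_K$ be a finite morphism of nice
curves over $K$. We regard $k(X)\subset K(X)\subset K(Y)$. Write $e_y$ for the
ramification index of $f$ at $y\in Y(K)$.

Since $k$ is algebraically closed, a nonzero rational function or differential
defined over $k$ has all its zeros and poles in $X(k)$. Let $t\in k(X)$ be
nonconstant. Applying this fact to $dt$, and to $t-b$ for each $b\in k$, we find:
\begin{equation}\label{E:generic}
\text{if $p\in X(K)-X(k)$, then $t(p)\in K-k$, and $t-t(p)$ is a uniformizer at $p$.}
\end{equation}

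Any $k$-linear derivation $\partial$ of $K$ extends to
$K(X)=\Frac(K\otimes_k k(X))$ as $\partial\otimes1$, and from there uniquely to
$K(Y)$. We denote this extension by $\partial$ too. It vanishes on $k(X)$.
\end{notation}

\begin{lemma}\label{L:local}
Let $\partial$ be as above, let $y\in Y(K)$, and put $p=f(y)$. Suppose that
$t\in k(X)$ and $\tau\in K$ are such that $t-\tau$ is a uniformizer at $p$. Then
for every $u\in K(Y)^\times$, the function
\[
   \frac{\partial u}{u}+(\partial\tau)\,\frac1u\frac{du}{dt}
\]
is regular at $y$.
\end{lemma}

\begin{proof}
Write the completion of $K(Y)$ at $y$ as $K(\!(s)\!)$, with $s^{e_y}=t-\tau$.
Let $\partial_0$ be the derivation of $K(\!(s)\!)$ that applies $\partial$ to each
coefficient. The two derivations
\[
   \partial_0,\quad \partial+(\partial\tau)\frac{d}{dt}\ \colon\ K(Y)\longrightarrow K(\!(s)\!)
\]
agree on $K$, and both send $t=\tau+s^{e_y}$ to $\partial\tau$. So they agree on
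$K(t)$, and hence on its separable algebraic extension $K(Y)$. The function in the
statement is therefore $\partial_0u/u$. This lies in $K[\![s]\!]$, because
$\partial_0$ does not lower the order of a Laurent series.
\end{proof}

\begin{proposition}\label{P:main}
In Notation~\ref{N:setup}, suppose that $X$ has genus at least $2$. Let
$x\in X(K)-X(k)$ and $u\in K(Y)^\times$. Assume that $e_y=1$ and $\ord_y u=0$
whenever $f(y)\notin X(k)\cup\{x\}$. Then $u$ has no zeros or poles above $x$.
\end{proposition}

\begin{proof}
Choose linearly independent regular differentials $\omega_1,\omega_2$ on $X$,
defined over $k$. Put $t=\omega_1/\omega_2\in k(X)-k$ and $\tau=t(x)$.
By~\eqref{E:generic}, $\tau$ is transcendental over $k$, so there is a $k$-linear
derivation $\partial$ of $K$ with $\partial\tau=1$. The differential
\[
   \omega=\omega_1-\tau\omega_2=(t-\tau)\,\omega_2
\]
is regular on $X_K$. We compute the residues on $Y$ of
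\begin{equation}\label{E:eta}
   \eta=\Bigl(\frac{\partial u}{u}\Bigr)^{2}f^*\omega .
\end{equation}
Let $y\in Y(K)$ and $p=f(y)$.

\emph{Case 1: $p\in X(k)$.} Apply Lemma~\ref{L:local} with $(t,\tau)$ replaced by
$(t_p,0)$, where $t_p\in k(X)$ is a uniformizer at $p$. It shows that
$\partial u/u$ is regular at $y$. So $\eta$ is regular at $y$.

\emph{Case 2: $p\notin X(k)\cup\{x\}$.} By~\eqref{E:generic} and the assumption
$e_y=1$, the function $t-t(p)$ is a uniformizer at both $p$ and $y$. As
$\ord_yu=0$, the function $u^{-1}\,du/dt$ is regular at $y$. By
Lemma~\ref{L:local}, applied to $(t,t(p))$, so is $\partial u/u$. Again $\eta$ is
regular at $y$.

\emph{Case 3: $p=x$.} Put $e=e_y$ and $a=\ord_yu$, and expand in a formal
parameter $s$ at $y$ with $s^e=t-\tau$. Then $du/u=(a+O(s))\,ds/s$ and
$dt=es^e\,ds/s$. Since $\partial\tau=1$, Lemma~\ref{L:local} gives
\[
   \frac{\partial u}{u}=s^{-e}\Bigl(-\frac ae+O(s)\Bigr).
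\]
The nonzero function $\omega_2/dt$ lies in $k(X)$, so it has a finite nonzero
value $c$ at $x$. Thus
\[
   f^*\omega=s^{2e}\bigl(ce+O(s)\bigr)\frac{ds}{s},
   \qquad\text{and so}\qquad
   \eta=\Bigl(\frac{ca^2}{e}+O(s)\Bigr)\frac{ds}{s}.
\]

The residue theorem now reads
\begin{equation}\label{E:sum}
   c\sum_{y\in f^{-1}(x)}\frac{(\ord_yu)^2}{e_y}=0 .
\end{equation}
Since $c\ne0$ and $K$ has characteristic~$0$, the sum vanishes in $\Q$. Its terms
are nonnegative, so each is zero.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{T:countable}]
Let $K$ be the ground field. The given curve is defined by finitely many
equations, so it is $X_K$ for a nice curve $X$ over a countable algebraically
closed subfield $k\subset K$. Let $x\in X(K)-X(k)$. Any connected finite \'etale
cover of $X_K-\{x\}$ has the form $Y-f^{-1}(x)$, where $f\colon Y\to X_K$ is a
finite morphism of nice curves that is unramified away from $x$. A unit on this
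cover has no zeros or poles outside $f^{-1}(x)$. By Proposition~\ref{P:main} it has
none in $f^{-1}(x)$ either, so it is constant. Hence $X(K)_{\spcl}$ is contained
in the countable set $X(k)$.
\end{proof}

\begin{remark}
The genus was used only to find $\omega_1$ and $\omega_2$. The hypothesis cannot
be dropped, since every point $x$ of an elliptic curve is special. Indeed, if
$y_1\ne y_2$ and $[2]y_1=[2]y_2=x$, then the divisor $2(y_1)-2(y_2)$ is principal,
so the cover given by multiplication by $2$ has a nonconstant unit.
\end{remark}

\section{Several punctures}\label{S:several}

Proposition~\ref{P:main} imposes no condition on $f$ or $u$ above $X(k)$. We can
therefore treat several punctures one at a time, absorbing the others into the
field $k$.

\begin{theorem}\label{T:several}
Let $k\subset K$ be algebraically closed fields of characteristic~$0$, and let $X$
be a nice curve over $k$ of genus at least $2$. Let $x_1,\dots,x_r\in X(K)$ be
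points whose coordinates generate a field of transcendence degree $r$ over $k$.
Then every unit on every connected finite \'etale cover of $X_K-\{x_1,\dots,x_r\}$
is constant.
\end{theorem}

\begin{proof}
Complete the cover to a finite morphism $f\colon Y\to X_K$ of nice curves, and let
$u$ be a unit on the cover. For each $i$, let $k_i$ be the algebraic closure in $K$
of the field generated over $k$ by the coordinates of the $x_j$ with $j\neq i$.
It has transcendence degree at most $r-1$ over $k$, so $x_i\notin X(k_i)$, while
$x_j\in X(k_i)$ for $j\ne i$. Proposition~\ref{P:main}, applied over $k_i$, shows
that $u$ has no zeros or poles above $x_i$. This holds for every $i$, so $u$ is
constant.
\end{proof}

\begin{remark}
For $K=\C$ and $k$ countable, the hypothesis of Theorem~\ref{T:several} holds for
all $(x_1,\dots,x_r)$ outside the countably many proper closed subvarieties of
$X^r$ defined over $k$. So the obstruction of Theorem~\ref{T:complex} persists for
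any number of very general punctures.
\end{remark}

\end{document}
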